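\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathcal F}
\newcommand{\Klift}{\widetilde K}
\newcommand{\Dlift}{\widetilde\Delta}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\Tc}{\mathbb T_\gamma}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bA}{\mathbf A}
\newcommand{\hf}{\mathrm{HF}}
\newcommand{\hfhat}{\widehat{\mathrm{HF}}}
\newcommand{\cfhat}{\widehat{\mathrm{CF}}}

\title[Slice disks and branched covers]{Slice disks as cocores and the vanishing of $\tau$ in branched covers}
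\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By regarding a lifted slice disk as the cocore of a $2$-handle, we give a short proof of the Grigsby--Ruberman--Strle vanishing theorem for $d$ and $\tau$ invariants in branched covers of slice knots. The two cobordism maps that force $d=0$ factor through the zero-surgery, and this alone forces $\tau=0$. The proof needs no surgery formula, adjunction inequality, K\"unneth theorem, mirror duality or knot cobordism map.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Casson and Gordon \cite{CG}, branched covers have been a basic source of obstructions to slicing a knot. Grigsby, Ruberman and Strle \cite{GRS} brought two Heegaard Floer invariants to bear on them: the correction term $d$ of Ozsv\'ath--Szab\'o \cite{OSabs}, and the invariant $\tau$ of Ozsv\'ath--Szab\'o \cite{OS4ball} and Rasmussen \cite{Ras}. The purpose of this paper is to give a simpler proof of their main theorem. All manifolds and disks are smooth.

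\begin{theorem}[{\cite[Theorem 1.1]{GRS}}]\label{thm:main}
Suppose that $K\subset S^3$ is slice and $n$ is a prime power. Let $Y$ be the $n$-fold cyclic branched cover of $K$, let $\Klift\subset Y$ be the lifted knot, and let $\fs_0$ be the spin structure of Section~\ref{sec:disk}. Then $H^2(Y;\zz)$ has a subgroup $G$ such that $|G|^2=|H^2(Y;\zz)|$ and
$$d_{\fs}(Y)=0=\tau_{\fs}(\Klift)\qquad\text{for every }\fs\in\fs_0+G.$$
\end{theorem}

The branched cover $W$ of $B^4$ along a slice disk is a rational homology ball. After puncturing it, one obtains maps $\hfhat(S^3)\to\hfhat(Y,\fs)\to\hfhat(S^3)$ from $W$ and $-W$. Their versions on $\hf^+$ give the usual proof that $d_\fs(Y)=0$. Our observation is that the lifted disk is the cocore of a $2$-handle of $W$, so both maps pass through the zero-surgery on $\Klift$, in a torsion $\spinc$ structure. The generators there behave as if they all had Alexander grading zero. Since holomorphic triangles have nonnegative multiplicities, the first map lands in filtration level $0$, and the second kills filtration level $-1$. These two facts say that $\tau\le0$ and $\tau\ge0$.

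Theorem~\ref{thm:main} is applied in \cite{GRS} through numerical obstructions $\mathcal T_p$ and $\mathcal D_p$, whose definition we recall in Section~\ref{sec:order}.

\begin{theorem}[{\cite[Theorem 1.2]{GRS}}]\label{thm:order}
If $K$ has finite order in the smooth concordance group, then $\mathcal T_p(K)=\mathcal D_p(K)=0$ for $p=1$ and for all primes $p$.
\end{theorem}

We know of three earlier routes to Theorem~\ref{thm:main}. The original one combines the large surgery formula with an adjunction argument \cite{GRS,Rao,HR}. The second combines that formula with correction terms of surgeries \cite{Hom,ACS}. The third uses the functoriality of link Floer homology \cite{Zem}. Each adds its machinery to the facts needed to prove $d=0$. We add only one homotopy-theoretic identity, which belongs to the construction of the knot filtration in \cite{OSknot}.

Section~\ref{sec:disk} contains the algebraic topology of $W$, and Section~\ref{sec:tau} the Floer theory and the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:order} we recall how Theorem~\ref{thm:order} follows, and compare our argument with the earlier ones. No result of \cite{GRS} is assumed.

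\section{Removing the lifted disk}\label{sec:disk}

The material in this section is standard. Homology and cohomology have integer coefficients.

Let $\Delta\subset B^4$ be a slice disk for $K$, and let $\pi\colon(W,\Dlift)\to(B^4,\Delta)$ be the $n$-fold cyclic branched cover. Because $n$ is a prime power, $W$ is a rational homology ball \cite[Lemma 2]{CG}, and so $Y=\partial W$ is a rational homology sphere. Choose tubular neighborhoods $\Dlift\times B^2$ and $\Delta\times B^2$ in which $\pi(u,\zeta)=(u,\zeta^n)$. Let $E\subset W$ be the exterior of $\Dlift$, let $N=\partial E$, and let $\mu=\{\mathrm{pt}\}\times\partial B^2$ be a meridian. Every loop in $E$ projects to a loop whose linking number with $\Delta$ is divisible by $n$. Dividing by $n$ defines a class
$$\omega\in H^1(E),\qquad \omega(\mu)=1.$$

The neighborhood $\Dlift\times B^2$ is a $2$-handle attached to $E$ along $\mu$, with cocore $\Dlift$. Pushing $E$ into the interior of $W$, we write
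$$W=E\cup_N X,$$
where $X$ is the cobordism from $N$ to $Y$ given by this handle.

\begin{lemma}\label{lem:cut}
The knot $\Klift$ is null-homologous, and the reversed cobordism $-X$ from $Y$ to $N$ is the trace of zero-surgery on $\Klift$. A $\spinc$ structure on $W$ is determined by its restrictions to $E$ and $X$.
\end{lemma}

\begin{proof}
A Seifert surface for $K$ lifts to one for $\Klift$. Seen from $Y$, the handle is attached along $\Klift$ with framing curve $\partial\Dlift\times\{1\}$. This curve and the Seifert longitude both bound in $E$, so $\omega$ vanishes on both. They differ by a multiple of $\mu$, so they agree.

It follows that $H_1(N)\cong H_1(Y)\oplus\zz\mu$, and therefore $\omega|_N$ generates $H^1(N)$. In the Mayer--Vietoris sequence
$$H^1(E)\oplus H^1(X)\to H^1(N)\to H^2(W)\to H^2(E)\oplus H^2(X)$$
the first map is thus onto, and the last is injective.
\end{proof}

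The next lemma is the case of \cite[Lemma 2.1]{GRS} that we need.

\begin{lemma}\label{lem:spin}
Pull the spin structure of $B^4$ back to $E$, and twist it by $(n-1)\omega$ modulo $2$. The result extends over $W$.
\end{lemma}

\begin{proof}
A spin structure extends over the handle exactly when it agrees along $\mu$ with the one given by the constant framing of $\Dlift\times B^2$. Along $\mu$ we have $d\pi=\mathrm{id}\oplus n\zeta^{n-1}$. So the pullback of the constant framing of $\Delta\times B^2$ differs from the constant framing upstairs by $n-1$ full turns, and the twist cancels this difference.
\end{proof}

An extension over a $2$-handle is unique. Its restriction to $Y$ is the spin structure $\fs_0$ of Theorem~\ref{thm:main}, which we also regard as a $\spinc$ structure. Let $G$ be the image of $H^2(W)\to H^2(Y)$. The $\spinc$ structures on $Y$ that extend over $W$ are then exactly those in $\fs_0+G$.

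\begin{lemma}\label{lem:order}
$|G|^2=|H^2(Y)|$.
\end{lemma}

\begin{proof}
Consider $i_*\colon H_1(Y)\to H_1(W)$. Poincar\'e duality identifies $G$ with the image of $H_2(W,Y)\to H_1(Y)$, which is $\ker i_*$. On the other hand, $H^2=\mathrm{Hom}(H_1,\qq/\zz)$ for both $W$ and $Y$, so $G$ is the image of the dual of $i_*$ and has the same order as $\operatorname{im}i_*$. Hence $|G|^2=|H_1(Y)|=|H^2(Y)|$.
\end{proof}

\section{$\tau$ invariants and zero-surgery}\label{sec:tau}

We first state the background that we use. Floer homology has $\zz_2$ coefficients, and the \emph{natural maps} are $\hfhat\to\hf^+\leftarrow\hf^\infty$.

For a rational homology sphere $Y$, the image of $\hf^\infty(Y,\fs)$ in $\hf^+(Y,\fs)$ consists of one copy of $\zz_2$ in each degree $d,d+2,d+4,\dots$. By definition $d_\fs(Y)=d$. Let $\theta_{Y}$ be the nonzero element of this image in degree $d$, and call a class in $\hfhat(Y,\fs)$ \emph{distinguished} if it maps to $\theta_Y$. For $S^3$ we have $d=0$, and the generator of $\hfhat(S^3)$ is distinguished.

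The knot $\Klift$ assigns an Alexander grading $\bA(\by)\in\zz$ to each generator $\by$ of $\cfhat(Y,\fs)$. The generators with $\bA\le\ell$ span a subcomplex $\ff_\ell$.

\begin{definition}\label{def:tau}
$\tau_\fs(\Klift)$ is the least $\ell$ such that some cycle in $\ff_\ell$ represents a distinguished class.
\end{definition}

In \cite{GRS} this is phrased in terms of a projection onto a $\zz_2$ summand coming from $\hf^\infty$. Such a splitting involves a choice when $Y$ is not an L-space. Definition~\ref{def:tau} is the standard choice-free formulation; see \cite[Definition 2.2]{Rao}.

We need three properties of the Ozsv\'ath--Szab\'o maps for cobordisms between closed, connected $3$-manifolds. None of them involves the knot filtration.

\begin{itemize}
\item[(F1)] A $\spinc$ cobordism $(V,\ft)$ induces maps $\widehat F_{V,\ft}$, $F^+_{V,\ft}$ and $F^\infty_{V,\ft}$ that commute with the natural maps. For a $2$-handle, $\widehat F_{V,\ft}$ is induced by counting holomorphic triangles with $n_w=0$ that represent $\ft$, in an admissible Heegaard triple for the handle \cite[\S3 and \S4.1]{OStri}.
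\item[(F2)] If $V=V_1\cup V_2$ is a composite cobordism, then $F^\infty_{V_2,\ft_2}\circ F^\infty_{V_1,\ft_1}$ is the sum of $F^\infty_{V,\ft}$ over all $\ft$ restricting to $\ft_1$ and $\ft_2$ \cite[Theorem 3.4]{OStri}.
\item[(F3)] If $V$ is a rational homology cobordism between rational homology spheres, then $F^\infty_{V,\ft}$ is an isomorphism (\cite[\S9]{OSabs}, stated in this form in \cite[\S3]{OSsurvey}). It has degree zero \cite[Theorem 7.1]{OStri}.
\end{itemize}

Finally, we recall from \cite[\S2.3]{OSknot} how $\bA$ is defined. Take the Heegaard triple $(\Sigma,\alpha,\beta,\gamma,w,z)$ used there, in which
\begin{itemize}
\item $(\Sigma,\alpha,\beta)$ represents $Y$, and $\beta_g$ is a meridian of $\Klift$;
\item $\gamma_g$ is the Seifert longitude and $\gamma_i$ is a small translate of $\beta_i$ for $i<g$, so that $(\Sigma,\alpha,\gamma)$ represents $N$;
\item $w$ and $z$ are the ends of a short arc that crosses $\beta_g$ once and misses the other curves.
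\end{itemize}
We may assume that the triple is admissible, because the usual winding of the $\alpha$ curves \cite[\S5]{OSdisk} can be done away from the short arc. The orderings $(\alpha,\beta,\gamma)$ and $(\alpha,\gamma,\beta)$ are triples for the $2$-handle cobordisms $-X$ and $X$, respectively. Write $\Theta,\Theta'\in\Tb\cap\Tc$ for the top-degree generators of the pairs $(\beta,\gamma)$ and $(\gamma,\beta)$.

For $\by\in\Ta\cap\Tb$, let $\underline\fs(\by)\in\spinc(N)$ be the $\spinc$ structure of a nearest point of $\Ta\cap\Tc$, after $\gamma_g$ has been wound along $\beta_g$. Then
$$\bA(\by)=\tfrac12\langle c_1(\underline\fs(\by)),[\widehat S]\rangle,$$
where $\widehat S\subset N$ is a capped-off Seifert surface and $\mu\cdot\widehat S=1$. To show that $\bA$ is a filtration, Ozsv\'ath and Szab\'o check that every Whitney triangle $\psi\in\pi_2(\by,\Theta,\bx)$, with $\bx\in\Ta\cap\Tc$, satisfies
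\begin{equation}\label{eq:triangle}
\fs_w(\bx)=\underline\fs(\by)+\bigl(n_w(\psi)-n_z(\psi)\bigr)\,\mathrm{PD}[\mu].
\end{equation}
This is the first displayed formula in the proof of \cite[Lemma 2.5]{OSknot}. It holds for all homotopy classes, whether or not they have holomorphic representatives.

\begin{proposition}\label{prop:handle}
Suppose that $\ft\in\spinc(X)$ restricts to $\fs$ on $Y$ and to a torsion $\spinc$ structure on $N$. Then:\\
(1) every class in the image of $\widehat F_{X,\ft}$ is represented by a cycle in $\ff_0$;\\
(2) $\widehat F_{-X,\ft}$ vanishes on every class represented by a cycle in $\ff_{-1}$.
\end{proposition}

\begin{proof}
Let $\bx$ be a generator of $\cfhat(N,\ft|_N)$. Since $c_1(\fs_w(\bx))$ is torsion, evaluating first Chern classes in \eqref{eq:triangle} on $[\widehat S]$ gives
\begin{equation}\label{eq:out}
\bA(\by)=n_z(\psi)-n_w(\psi)\qquad\text{for }\psi\in\pi_2(\by,\Theta,\bx).
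\end{equation}
Now take a triangle in $\pi_2(\bx,\Theta',\by)$ for the ordering $(\alpha,\gamma,\beta)$. Precomposing it with a reflection gives a triangle in $\pi_2(\by,\Theta',\bx)$ for $(\alpha,\beta,\gamma)$, and negates $n_w$ and $n_z$. We can move the corner from $\Theta'$ to $\Theta$ by splicing in thin bigons between $\beta_i$ and $\gamma_i$ for $i<g$, and these contain neither basepoint. Applying \eqref{eq:out} to the result gives
\begin{equation}\label{eq:in}
\bA(\by)=n_w(\psi)-n_z(\psi)\qquad\text{for }\psi\in\pi_2(\bx,\Theta',\by).
\end{equation}

The triangles counted by either map have $n_w=0$. Being holomorphic, they also have $n_z\ge0$. By \eqref{eq:in}, every $\by$ that appears in the image of the chain map for $X$ has $\bA(\by)\le0$. By \eqref{eq:out}, every $\by$ on which the chain map for $-X$ is nonzero has $\bA(\by)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
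The group $G$ of Section~\ref{sec:disk} has the required order by Lemma~\ref{lem:order}. Given $\fs\in\fs_0+G$, choose an extension $\ft\in\spinc(W)$. Every cobordism below carries the restriction of $\ft$, which we omit from the notation. Since $H^2(W)$ is finite, $\ft|_N$ is torsion.

Remove an open ball from the interior of $E$ to get a cobordism $E'$ from $S^3$ to $N$. In each of the three versions of Floer homology, put
$$\Phi=F_X\circ F_{E'}\colon\hf(S^3)\to\hf(Y,\fs),\qquad
\Psi=F_{-E'}\circ F_{-X}\colon\hf(Y,\fs)\to\hf(S^3).$$
These commute with the natural maps by (F1). Removing a ball does not change the set of $\spinc$ structures, so by Lemma~\ref{lem:cut} the sum in (F2) has just one term. Thus $\Phi^\infty$ and $\Psi^\infty$ are the maps of the rational homology cobordism $E'\cup X$ and its reverse. By (F3), they are isomorphisms of degree zero.

Let $\eta\in\hf^\infty(S^3)$ be the element of degree $d_\fs(Y)$ for which $\Phi^\infty(\eta)$ maps to $\theta_Y$. Its image $\eta^+\in\hf^+(S^3)$ satisfies $\Phi^+(\eta^+)=\theta_Y$. So $\eta^+\neq0$, which gives $d_\fs(Y)\ge0$. The same argument for $\Psi$ gives $d_\fs(Y)\le0$. Hence $d_\fs(Y)=0$.

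It follows that $\eta^+=\theta_{S^3}$, so $\Phi^+(\theta_{S^3})=\theta_Y$. Likewise $\Psi^+(\theta_Y)=\theta_{S^3}$. Therefore $\widehat\Phi$ and $\widehat\Psi$ send distinguished classes to distinguished classes.

The map $\widehat\Phi$ sends the generator of $\hfhat(S^3)$ to a distinguished class in the image of $\widehat F_X$. By Proposition~\ref{prop:handle}(1), $\tau_\fs(\Klift)\le0$. Every distinguished class in $\hfhat(Y,\fs)$ has nonzero image under $\widehat\Psi$, and hence under $\widehat F_{-X}$. By Proposition~\ref{prop:handle}(2), no such class is represented in $\ff_{-1}$, so $\tau_\fs(\Klift)\ge0$.
\end{proof}

\section{Knots of finite concordance order}\label{sec:order}

For completeness we include the deduction of Theorem~\ref{thm:order}, which is due to Grigsby, Ruberman and Strle. Let $Y$ be the double branched cover of an arbitrary knot $K$. The group $A=H^2(Y)$ has odd order $\det K$, so $Y$ has a unique spin structure. We use it to identify $\spinc(Y)$ with $A$.

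Let $p$ be $1$ or a prime. If $p$ divides $\det K$, then $\mathcal T_p(K)$ is the minimum of
$$\Bigl|\sum_H n_H\sum_{h\in H}\tau_h(\Klift)\Bigr|.$$
Here $H$ runs over the subgroups of $A$ of order $p$, and the minimum is over nonnegative integers $n_H$ that are not all zero.\footnote{The last condition is left implicit in the 2007 version of \cite{GRS}.} Otherwise $\mathcal T_p(K)=0$. Replacing $\tau_h(\Klift)$ by $d_h(Y)$ defines $\mathcal D_p(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that $\#_mK$ is slice, and let $f\colon A\to\qq$ be $d$ or $\tau$. Both invariants add under connected sum \cite[Theorem 4.3]{OSabs}, \cite[\S3]{Rao}; we use additivity only here. Theorem~\ref{thm:main} thus gives $G<A^m$ with $|G|^2=|A|^m$ and $\sum_i f(a_i)=0$ for all $(a_1,\dots,a_m)\in G$. The zero element gives $f(0)=0$, which settles $p=1$. If a prime $p$ divides $|A|$, choose $(a_1,\dots,a_m)\in G$ of order $p$. Summing over its multiples gives
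$$0=\sum_{k=0}^{p-1}\sum_{i=1}^m f(ka_i)=\sum_{i:\,a_i\ne0}\ \sum_{h\in\langle a_i\rangle}f(h),$$
a vanishing combination of the required form.
\end{proof}

\subsection{Earlier work}

The proof in \cite{GRS} follows the four-ball genus argument of \cite{OS4ball}. It attaches a handle of very negative framing to $W$, and uses the large surgery formula \cite[Theorem 4.1]{OSknot} to show that a cobordism map is nonzero. It then applies a vanishing theorem for disk bundles over surfaces. That step is carried out in positive genus, so a disk is handled by summing with a trefoil and using the K\"unneth theorem. The opposite inequality comes from mirror duality. Raoux \cite{Rao} and Hedden--Raoux \cite{HR} extend this method.

Alfieri, Celoria and Stipsicz \cite[\S2]{ACS}, adapting Hom \cite{Hom}, split a copy of the unknot complex off the full knot complex; see also \cite[\S4]{HLL}. They use the large surgery formula and a grading computation to express the invariants $V_m$ by correction terms. They then construct a rational homology cobordism between surgeries, and dualize.

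Closest in outline to our proof is the approach through knot cobordism maps, due to Juh\'asz--Marengon \cite{JM} for knots in $S^3$ and to Zemke \cite{Zem} in general. The idea of trapping $\tau$ between filtered maps in opposite directions comes from that line of work, and from Sarkar's grid diagram argument in $S^3$ \cite{Sar}. For branched covers, that approach requires Zemke's link cobordism maps and their Alexander grading formula. Proposition~\ref{prop:handle} replaces both.

Our two ingredients are also old. It is classical that the exterior of a slice disk is bounded by the zero-surgery. Using $n_z\ge0$ to constrain a triangle map is the elementary first step in the proof of the large surgery formula \cite{OSknot,Ras}, before one shows that the map is an isomorphism. What we have not seen elsewhere is their combination: at framing zero the handle already lies inside $W$, so the first step is enough.

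The earlier methods also give results that we do not reprove, such as genus bounds and vanishing for disks in arbitrary rational homology balls. In the latter setting the class $\omega$ need not exist, and the sum in (F2) may have several terms. For branched covers $\omega$ always exists, so Theorem~\ref{thm:main} is obtained with no added hypothesis.

\begin{thebibliography}{99}

\bibitem{ACS} A. Alfieri, D. Celoria and A. Stipsicz, \emph{Upsilon invariants from cyclic branched covers}, arXiv:1809.08269.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem{GRS} J. E. Grigsby, D. Ruberman and S. Strle, \emph{Knot concordance and Heegaard Floer homology invariants in branched covers}, Geom. Topol. 12 (2008), 2249--2275. Numbering follows the January 2007 version, arXiv:math/0701460.

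\bibitem{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, arXiv:2009.05462.

\bibitem{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, arXiv:1512.00383.

\bibitem{HLL} J. Hom, A. S. Levine and T. Lidman, \emph{Knot concordance in homology cobordisms}, arXiv:1801.07770.

\bibitem{JM} A. Juh\'asz and M. Marengon, \emph{Concordance maps in knot Floer homology}, Geom. Topol. 20 (2016), 3623--3673.

\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem{OS4ball} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003), 615--639.

\bibitem{OSsurvey} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard diagrams and holomorphic disks}, in Different faces of geometry, Kluwer/Plenum, 2004; arXiv:math/0403029.

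\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116; arXiv:math/0209056.

\bibitem{OSdisk} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004), 1027--1158.

\bibitem{OStri} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006), 326--400.

\bibitem{Rao} K. Raoux, \emph{$\tau$-invariants for knots in rational homology spheres}, Algebr. Geom. Topol. 20 (2020); arXiv:1611.09415.

\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003; arXiv:math/0306378.

\bibitem{Sar} S. Sarkar, \emph{Grid diagrams and the Ozsv\'ath--Szab\'o tau-invariant}, Math. Res. Lett. 18 (2011), 1239--1257.

\bibitem{Zem} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019), 207--323; arXiv:1701.03454.

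\end{thebibliography}
\end{document}
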